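\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Adding linear orders: two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shelah and Simon found a totally categorical theory that acquires IP whenever a linear order is added to it, and an $\omega$-stable NDOP theory of depth 2 that acquires bounded arithmetic. We give short proofs of both results. One needs only an indiscernible sequence. The other rests on a random double cover and a single union bound.
\end{abstract}

Chernikov asked whether the universe of an NIP structure can always be linearly ordered without losing NIP. Shelah and Simon \cite{SS} showed that it cannot, by proving the following two statements.

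1) Some $\omega$-stable theory, NDOP and of depth 2, has the property that all linearly ordered expansions of its models interpret bounded arithmetic (Theorem \ref{arith} below).

2) All linearly ordered expansions of an infinite $\mathbb F_p$-vector space have IP, although the theory of the vector space is totally categorical (Theorem \ref{vspace} below).
\medskip

The only earlier proofs we know of are those of \cite{SS}. There, 2) is deduced from the Ramsey theorem for affine spaces of Graham, Leeb and Rothschild \cite{GLR}. We also look at how affine lines are ordered, but the ordinary Ramsey theorem, in the form of an indiscernible sequence, turns out to be enough.

The proof of 1) in \cite{SS} takes a random edge-colored graph, estimates its number of short cycles and removes them by surgery. Hoeffding's inequality shows that any ordering yields so many copies of a given pair of linear orders that one survives the surgery. Arithmetic is then coded into a pair of linear orders. None of these steps is needed here. We start from a graph that has no short cycles and randomize only a double cover of it, which cannot create any. From a linear order we retain one bit for each fiber. A union bound over these bits then shows that \emph{every} ternary relation on a given finite set becomes definable, so there is nothing to code.
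\medskip

We keep from \cite{SS} the plan of taking a disjoint union of finite pieces of growing girth, the idea of comparing the neighbors of two points along a given color, and the way of analyzing the limit theory. That analysis is sketched in \cite{SS}; for our theory, which is a different one, we write it out. Placing random data on a sparse skeleton and taking a union bound is the method of Ne\v{s}et\v{r}il and R\"odl \cite{NR}. Random covers of graphs are a standard tool, see \cite{AL}. The skeleton comes from the classical proof that free groups are residually finite, which goes back to Schreier \cite{Schreier}.

\section{Vector spaces}

\begin{thm}\label{vspace}
Let $p$ be a prime. A linearly ordered structure in which an infinite $\mathbb F_p$-vector space is definable has IP.
\end{thm}

\begin{proof}
Call the vector space $V$ and name the parameters defining it. If $V$ consists of tuples, order it lexicographically. In an elementary extension, take an indiscernible sequence $(a_i:i<\omega)$ of distinct elements of $V$. We show that the formula
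$$\psi(x;y,z):\qquad x+z=\min\,(x+\mathbb F_p\,y)$$
has IP. Fix $k$, and for $i<k$ and $I\subseteq\{0,\dots,k-1\}$ put
$$b_i=a_{2i+1}-a_{2i},\qquad x_I=\sum_{i\notin I}a_{2i}+\sum_{i\in I}a_{2i+1}.$$
So $x_I$ has one summand from each of the first $k$ pairs $\{a_{2i},a_{2i+1}\}$.

Suppose $i\notin I$. Since $b_i\neq0$, exactly one $t\in\mathbb F_p$ satisfies $\psi(x_I;b_i,tb_i)$. List the summands of $x_I$ together with $a_{2i+1}$ by increasing index. Whatever $I$ is, this gives a subsequence of length $k+1$ with $a_{2i}$ and $a_{2i+1}$ in positions $i$ and $i+1$, and $x_I$ and $b_i$ are computed from it by the same terms. By indiscernibility, $t=t_i$ does not depend on $I$.

Suppose $i\in I$. Then $x_I=x_{I\setminus\{i\}}+b_i$, so the least point of the line $x_I+\mathbb F_p\,b_i$ is $x_{I\setminus\{i\}}+t_ib_i$, which differs from $x_I+t_ib_i$.

Hence $\psi(x_I;b_i,t_ib_i)$ holds exactly when $i\notin I$. Since $k$ is arbitrary, $\psi$ has IP.
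\end{proof}

\begin{rem}
The order served only to pick a point on each affine line. Any definable way of doing so gives IP.
\end{rem}

\section{Arithmetic}

We follow the terminology of \cite{SS}. Bounded arithmetic (called pseudofinite arithmetic in the published version) is the set of sentences that hold in $(\{0,\dots,n\};+,\times)$ for all large $n$. We view $+$ and $\times$ as ternary relations. A structure interprets bounded arithmetic when a model of these sentences is interpretable, with parameters, in one of its elementary extensions.

\begin{thm}\label{arith}
There is a complete theory $T$ in a finite relational language which is $\omega$-stable, NDOP and of depth 2, and such that any expansion of any model of $T$ by a linear order interprets bounded arithmetic.
\end{thm}

All the combinatorics is in the next proposition. Its first clause will make $T$ stable, and its second will give arithmetic.

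\begin{prop}\label{finite}
Let $K$ be a finite non-empty set and $n\geq1$. There are finite non-empty sets $J$ and $V$, with $|J|>|K|$, and permutations $f_c$ of $V$, for $c\in J\times K$, such that:
\begin{enumerate}
\item no non-trivial reduced word of length at most $n$ in the $f_c$ and their inverses has a fixed point;
\item for every linear order $<$ on $V$ and every $R\subseteq K$, there are $j\in J$ and $u,v\in V$ with
$$R=\{t\in K: f_{j,t}(u)<f_{j,t}(v)\}.$$
\end{enumerate}
\end{prop}

\subsection{A random double cover}

We prove Proposition \ref{finite}. Let $k=|K|$, let $J$ be a set of size $(k+1)2^k$, and let $C=J\times K$.

Let $W$ be the set of elements of length at most $n$ in the free group on $C$, and let $G$ be the finite group of all permutations of $W$. For $c\in C$, extend the partial injection $w\mapsto cw$ of $W$ to some $g_c\in G$. A reduced word $w\in W$, evaluated at the $g_c$, sends the empty word to $w$. So it is not the identity of $G$ unless $w$ is trivial.

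Put $V=G\times\mathbb F_2$. Given a function $\sigma:C\times G\to\mathbb F_2$, define permutations of $V$ by
$$f_c(g,\varepsilon)=(g_cg,\ \varepsilon+\sigma(c,g)).$$
Clause 1 holds for every $\sigma$, since a non-trivial reduced word of length at most $n$ changes the first coordinate of every point.

Now choose $\sigma$ uniformly at random. Fix $s:G\to\mathbb F_2$ and $R\subseteq K$, and call $(j,g)\in J\times G$ a \emph{witness} for $(s,R)$ if
$$R=\{t\in K:\sigma((j,t),g)=s(g_{j,t}\,g)\}.$$
Each pair $(j,g)$ is a witness with probability $2^{-k}$. These events are independent, because they involve disjoint sets of values of $\sigma$. As $(1-2^{-k})^{2^k}<1/2$, the probability that there is no witness is
$$(1-2^{-k})^{|J||G|}<2^{-(k+1)|G|}\leq 2^{-|G|-k}.$$
There are $2^{|G|+k}$ pairs $(s,R)$, so we can fix a $\sigma$ for which each of them has a witness.

Let $<$ and $R$ be given. Define $s$ so that $(g,s(g))$ is the smaller of $(g,0)$ and $(g,1)$. Take a witness $(j,g)$ for $(s,R)$, and put $u=(g,0)$ and $v=(g,1)$. For every $c$, the points $f_c(u)$ and $f_c(v)$ are the two points above $g_cg$, so
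$$f_c(u)<f_c(v)\iff\sigma(c,g)=s(g_cg).$$
This gives clause 2 and proves the proposition.\qed

\subsection{The structure}

For $n\geq1$, let $X_n=\{0,\dots,n\}$ and apply Proposition \ref{finite} to $K=X_n^3$ and $n$. We get sets $J_n$, $V_n$ and permutations $f_{j,x,y,z}$ of $V_n$. Let $M_0$ be the disjoint union of all the $X_n$, $J_n$ and $V_n$, in the language $\{E,X,J,V,F\}$ interpreted as follows:
\begin{itemize}
\item $E$ is the equivalence relation whose $n$th class is $X_n\cup J_n\cup V_n$;
\item the unary predicates $X$, $J$, $V$ name $\bigcup X_n$, $\bigcup J_n$, $\bigcup V_n$;
\item $F(j,x,y,z,u,v)$ holds when, for some $n$, we have $j\in J_n$, $x,y,z\in X_n$, $u,v\in V_n$ and $f_{j,x,y,z}(u)=v$.
\end{itemize}
Let $T=Th(M_0)$. For each $n$, the theory says that exactly one class has $n+1$ points in $X$, and it describes that class up to isomorphism. So in any model of $T$ the finite classes form a copy of $M_0$, which we identify with $M_0$.

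Let $M'$ be a model of $T$ expanded by a linear order, and consider the formula
$$\phi(x,y,z;j,u,v):\qquad f_{j,x,y,z}(u)<f_{j,x,y,z}(v).$$
By clause 2, every subset of $X_n^3$ is defined in $M'$ by an instance of $\phi$. In particular, two instances define $+$ and $\times$ on $X_n$, and $X_n$ itself is defined by $X(x)\wedge E(x,j)$ for any $j\in J_n$. These formulas do not depend on $n$. Thus a non-principal ultrapower of $M'$ over $\omega$ defines the corresponding ultraproduct of the structures $(\{0,\dots,n\};+,\times)$. By \L o\'s's theorem, this is a model of bounded arithmetic.

\begin{rem}
The order was used only to compare the two points of a fiber, so a tournament would do as well.
\end{rem}

\subsection{The models}

It remains to check that $T$ is $\omega$-stable, NDOP and of depth 2.

Let $e$ be an infinite class in a model $N$, with parts $X_e$, $J_e$, $V_e$. Then $X_e$ and $J_e$ are infinite and $V_e$ is non-empty. Clause 1 is first order for each $n$, so the free group $\Gamma_e$ on $J_e\times X_e^3$ acts freely on $V_e$. For each $\ell$, a formula expresses that $u$ and $v$ are at distance at most $\ell$, meaning that some word of length at most $\ell$ takes $u$ to $v$.

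A \emph{basis} of $N$ is a set consisting, for every infinite class $e$, of all points of $X_e\cup J_e$ and one point from each orbit of $\Gamma_e$. Every point of $V_e$ is then uniquely of the form $\gamma v$, with $\gamma\in\Gamma_e$ and $v$ in the basis. So $N$ is generated by $M_0$ and a basis. As usual, we work in a saturated monster model $\mathfrak C$, of size $\kappa$. We need three observations.
\begin{itemize}
\item[(A)] If $N\prec N'$, any basis of $N$ extends to a basis of $N'$. Indeed, points in different orbits remain so, by elementarity.
\item[(B)] A bijection $h$ between two bases of $\mathfrak C$ that preserves $E,X,J,V$ extends to an automorphism fixing $M_0$ pointwise. Indeed, $h$ induces isomorphisms $\Gamma_e\to\Gamma_{h(e)}$, and we send $\gamma v$ to $h(\gamma)h(v)$. If $h$ fixes a basis of $N\prec\mathfrak C$ pointwise, this automorphism fixes $N$ pointwise.
\item[(C)] $\mathfrak C$ has $\kappa$ infinite classes, each with $\kappa$ points in $X$, $\kappa$ points in $J$ and $\kappa$ orbits. This follows from saturation. For the orbits, note that by freeness an orbit has infinite diameter, so finitely many balls never cover $V_e$.
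\end{itemize}

Let $N$ be a countable model, and extend a basis $B_N$ of $N$ to a basis $B$ of $\mathfrak C$. By (C), the permutations of $B$ that preserve $E,X,J,V$ and fix $B_N$ pointwise have countably many orbits on finite tuples from $B$. Every element outside $M_0$ is obtained from such a tuple by one of countably many terms. By (B), there are only countably many 1-types over $N$. So $T$ is $\omega$-stable.
\medskip

From now on we allow imaginaries, and regard classes as elements of $\mathfrak C/E$. By (A)--(C), each of the following descriptions determines a complete type over a model $N$. In the last two, $e$ is an infinite class meeting $N$.
\begin{itemize}
\item $q_E|N$: an infinite class that does not meet $N$.
\item $q_{e,X}|N$ and $q_{e,J}|N$: a point of $X_e$, respectively $J_e$, outside $N$.
\item $q_{e,V}|N$: a point of $V_e$ whose orbit does not meet $N$.
\end{itemize}
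These types increase with $N$. Their unions are global types $q_E$ and $q_{e,S}$, for $S\in\{X,J,V\}$, invariant over $\emptyset$ and over $e$ respectively. So $q_E$ does not fork over any model, and $q_{e,S}$ does not fork over any model meeting $e$.

We recall the definitions (see \cite[Chapter X]{Shelah}). For the rest of the proof, models are $\aleph_0$-saturated, and $M[A]$ is prime among such models over $M\cup A$. A type is orthogonal to $M$ if it is orthogonal to all types over $M$. NDOP means that whenever $M_1,M_2\succ M$ are independent over $M$, no non-algebraic type over $M[M_1M_2]$ is orthogonal to both $M_1$ and $M_2$. The depth of a regular type $\mathrm{tp}(a/M)$ is the supremum of $\mathrm{dp}(r)+1$ over the regular types $r$ over $M[a]$ orthogonal to $M$, and is $0$ if there are none. The depth of $T$ is the supremum of $\mathrm{dp}(r)+1$ over all regular $r$.

We use the standard fact that $A$ dominates $M[A]$ over $M$ (see \cite[Chapter 1, Section 4]{Pillay}), in this form: \emph{every element of $M[A]^{eq}\setminus M^{eq}$ forks with $A$ over $M$.}

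\begin{lemma}\label{types}
Every non-algebraic type over a model $N$ is non-orthogonal to $q_E$, or to some $q_{e,S}$ with $e$ meeting $N$.
\end{lemma}

\begin{proof}
Let $b$ realize the type, and extend a basis of $N$ to a basis of $N[b]$. Since $N[b]\neq N$, some point has been added. Either its class realizes $q_E|N$, or the point realizes some $q_{e,S}|N$. By domination, this realization forks with $b$ over $N$.
\end{proof}

\emph{NDOP.} Let $M,M_1,M_2$ be as in the definition, and let $e$ be a class that misses $M_1\cup M_2$. By (B) and (C), we can swap $e$ with any other such class while fixing $M_1\cup M_2$ pointwise. So $e$ realizes the restriction of $q_E$ to $M_1\cup M_2$, and is independent from this set over $M$. By domination, $e$ misses $M[M_1M_2]$. Thus every class meeting $M[M_1M_2]$ meets $M_1$ or $M_2$, and Lemma \ref{types} gives NDOP.
\medskip

\emph{The depth is at most 2.} Let $N=M[a]$, and let $r=\mathrm{tp}(b/N)$ be regular and orthogonal to $M$. Then $r$ is orthogonal to $q_E$, so by domination $N[b]$ contains no realization of $q_E|N$. That is, every class meeting $N[b]$ meets $N$. By Lemma \ref{types}, no non-algebraic type over $N[b]$ is orthogonal to $N$. Hence $\mathrm{dp}(r)=0$, and all regular types have depth at most 1.
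\medskip

\emph{The depth is at least 2.} Let $e$ realize $q_E|M$. The types $q_E|M$ and $q_{e,X}|M[e]$ are regular, since their forking extensions to models are algebraic. It suffices to show that the second is orthogonal to $M$, for then the first has positive depth.

Let $N\succ M[e]$, let $c$ be a real tuple independent from $N$ over $M$, and let $b$ realize $q_{e,X}|N$. No entry of $c$ lies in the class $e$, because $e\in N^{eq}\setminus M^{eq}$. Take $b'\in X_e$ outside some model containing $Nc$. By (A) and (B), an automorphism exchanges $b$ and $b'$ while fixing $N$ and every point outside $e$. So $b$ and $b'$ have the same type over $Nc$, and $b$ is independent from $c$ over $N$, as required.
\medskip

Theorem \ref{arith} is proved.\qed

\begin{thebibliography}{9}

\bibitem{AL} A. Amit and N. Linial, Random graph coverings I: general theory and graph connectivity, \emph{Combinatorica} 22 (2002), 1--18.

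\bibitem{GLR} R. L. Graham, K. Leeb and B. L. Rothschild, Ramsey's theorem for a class of categories, \emph{Adv. Math.} 8 (1972), 417--433.

\bibitem{NR} J. Ne\v{s}et\v{r}il and V. R\"odl, On a probabilistic graph-theoretical method, \emph{Proc. Amer. Math. Soc.} 72 (1978), 417--421.

\bibitem{Pillay} A. Pillay, \emph{Geometric Stability Theory}, Oxford Logic Guides 32, Clarendon Press, 1996.

\bibitem{Schreier} O. Schreier, Die Untergruppen der freien Gruppen, \emph{Abh. Math. Sem. Univ. Hamburg} 5 (1927), 161--183.

\bibitem{Shelah} S. Shelah, \emph{Classification Theory and the Number of Non-Isomorphic Models}, 2nd edition, North-Holland, 1990.

\bibitem{SS} S. Shelah and P. Simon, Adding linear orders, \emph{J. Symbolic Logic} 77 (2012), 717--725; arXiv:1103.0206.

\end{thebibliography}

\end{document}
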